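\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\addtokomafont{disposition}{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Vr}{\mathcal V_{\mathrm{rig}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\avg}{\frac1N\sum_i}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{A Multiscale Ferrofluid Model without Particle Separation: Moving Particles and Optimal Rates}
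\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ magnetic particles in a Stokes flow whose spins flip at rate $1/\eps$. Girodroux-Lavigne and H\"ofer derived a multiscale model for this system when the particle centers are frozen and uniformly separated. We derive the effective particle density for freely moving particles, with no lower bound on their distances, and we find the optimal rate in every parameter. For the fluid velocity we prove an error bound that is linear in the small parameters, and we show that here separation cannot be dispensed with.
\end{abstract}

\tableofcontents

\section{Introduction}

A ferrofluid is a liquid carrying a large number of magnetic nanoparticles. If these are small enough, thermal agitation reverses their magnetization much faster than the liquid can turn them. The suspension is then superparamagnetic: it magnetizes in an applied field and demagnetizes once the field is gone. One can describe it by macroscopic equations, by multiscale models that couple the flow to a kinetic equation, or microscopically, by resolving each particle. A rigorous passage from the microscopic to the multiscale level was given by Girodroux-Lavigne and H\"ofer \cite{GH25}.

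\paragraph{Summary of the main result}
In \cite{GH25} the particles rotate but do not translate, and their mutual distances are at least of order $N^{-1/3}$. Let $\phi$ be the volume fraction, $h_N$ the empirical measure of positions, orientations and spins, and $f_N$ that of positions and orientations. The estimate for $h_N$ in \cite[Theorem 1.1]{GH25} is
\[
\E W_2^2(h_N,h)\lesssim N^{-2/9}+\eps^{1/4}+\phi^{1/2}+W_2(f_N^0,f^0)+e^{-t/(C\eps)}.
\]
In the same setting we prove
\[
\E W_2^2(h_N,h)\lesssim N^{-2/5}+\eps+\phi+W_1(f_N^0,f^0)+e^{-2t/\eps},
\]
and none of the five terms can be improved. Moreover, both restrictions can be lifted. The particles may move with the fluid, and the separation assumption may be dropped, if $\phi$ is replaced by the initial average of $(r/d_i)^3$ and a term $r^2$ is added. Here $r$ is the particle size and $d_i$ the distance to the nearest neighbor. No relation between $N$, $\phi$ and $\eps$ is required.

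\paragraph{Comparison with the literature}
Derivations of effective equations for moving inertialess particles typically propagate a bound on the minimal distance; see \cite{Hof18,Mec19} for sedimentation and \cite{Due23,GVH24} for non-spherical particles. Since $\nabla u_N$ involves a kernel of degree $-3$, the last two works require $\phi\log N\ll1$ or more. The same condition is proposed in \cite[Section 1.4]{GH25} for admitting translations. For systems with binary non-attractive interaction, the role of the minimal distance is weakened in \cite{HS25}. In \cite{BFRZ26}, moving balls are treated in a regime where they have no collective effect.

For the static problem of the effective viscosity, averaged conditions on close pairs go back to \cite{GVH21,DG23}, and so does the idea of localizing each particle at the scale of its nearest neighbor. The main new point here is that such an averaged condition is \emph{propagated by the dynamics}, using only the energy inequality. The argument is a discrete relative of the maximal function estimates of Crippa and De~Lellis \cite{CDL08}.

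\subsection{The microscopic problem}

\paragraph{Particles}
The reference particle $\B\subset\overline{B_1(0)}$ is the closure of a smooth connected open set, invariant under rotations about $e_3$. For $N\ge2$ and $0<r<1/4$, particle $i$ occupies $\B_i=X_i+rR_{\xi_i}\B$, where $R_{\xi_i}\in SO(3)$ maps $e_3$ to $\xi_i\in\S^2$. The $\B_i$ have disjoint interiors, and $\phi=Nr^3|\B|$. Particle $i$ has a spin $\sigma_i\in\{\pm1\}$. A given field $H\in W^{2,\infty}((0,T)\times\R^3)$ exerts on it the force and torque
\[
F_i=r^3|\B|\,\sigma_i\,(\nabla H(t,X_i))^T\xi_i,\qquad T_i=r^3|\B|\,\sigma_i\,\xi_i\times H(t,X_i).
\]
We set
\begin{equation}\label{Lambda}
d_i=\max\Big\{r,\min\big\{1,\min_{j\ne i}|X_i-X_j|\big\}\Big\},\qquad a_i=\frac r{d_i},\qquad \Lambda(X)=\phi+\avg a_i^3,
\end{equation}
and call particle $i$ \emph{crowded} if $d_i\le4r$.

\paragraph{Fluid}
Let $\V$ be the space of divergence-free fields in $\dot H^1(\R^3)$, with scalar product $(u,v)=\int\nabla u:\nabla v$ and norm $\|\cdot\|$. Let $\V_i$ consist of those $v\in\V$ that are rigid on $\B_i$, that is, $v=V_i[v]+\Omega_i[v]\times(x-X_i)$ there. Put
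\[
\Vr=\bigcap_i\V_i,\qquad \cL_i(v)=F_i\cdot V_i[v]+T_i\cdot\Omega_i[v],\qquad \cL=\sum_i\cL_i .
\]
The Stokes equations with no-slip conditions and balance of forces and torques have the weak form
\begin{equation}\label{stokes}
u_N\in\Vr,\qquad (u_N,\varphi)=\cL(\varphi)\quad\text{for all }\varphi\in\Vr .
\end{equation}
In order to allow for any dissipative contact law, we only require that $u_N\in\Vr$ and
\begin{equation}\label{adm}
\begin{gathered}
(u_N,\varphi)=\cL(\varphi)\quad\text{for all $\varphi\in\Vr$ that vanish on the crowded particles},\\
\|u_N\|^2\le\cL(u_N).
\end{gathered}
\end{equation}
Every solution of \eqref{stokes} satisfies \eqref{adm}, and the two are equivalent when no particle is crowded.

\paragraph{Evolution}
Write $V_i=V_i[u_N]$ and $\Omega_i=\Omega_i[u_N]$, and fix $\kappa\in\{0,1\}$. The particles obey
\begin{equation}\label{ode}
\dot X_i=\kappa V_i,\qquad \dot\xi_i=\Omega_i\times\xi_i .
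\end{equation}
Thus $\kappa=0$ means frozen centers and $\kappa=1$ means free particles. The spin $\sigma_i$ flips at rate $\eps^{-1}\lambda^{\sigma_i}(t,X_i,\xi_i)$, where $0<\eps<1$, $b>0$ and $\lambda^\pm(t,x,\zeta)=\exp(\mp bH(t,x)\cdot\zeta)$. We realize this with independent Poisson measures $\mathcal N_i^\pm$ on $(0,T]\times(0,\infty)$ of intensity $\eps^{-1}\dd t\dd z$. At each atom $(t,z)$ of $\mathcal N_i^\pm$ with $z\le\lambda^\mp(t,X_i,\xi_i)$, the spin $\sigma_i$ is set to $\pm1$.

An \emph{admissible evolution} is a progressively measurable process $(X,\xi,\sigma,u_N)$ with deterministic initial data $(X^0,\xi^0,\sigma^0)$ that follows these rules and satisfies \eqref{adm} at all times. The process of \cite{GH25} is admissible with $\kappa=0$.

For $\kappa=1$ and initially disjoint particles, a global admissible evolution is obtained as follows. Fix an arbitrarily small $\vartheta\in(0,1)$, and glue two particles together for good once they are within distance $\vartheta r$. Solve \eqref{stokes} in the subspace of fields that are rigid on each glued cluster. Glued particles are crowded, so \eqref{adm} holds. The particles stay at positive distances, where the velocities are bounded and locally Lipschitz in the configuration, and there are at most $N-1$ gluings. Until the first gluing this is the unmodified dynamics. None of our constants depends on $\vartheta$.

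\paragraph{The isolated particle}
Let $v_i\in\V_i$ solve $(v_i,\varphi)=\cL_i(\varphi)$ for all $\varphi\in\V_i$. We take the origin to be the hydrodynamic center of $\B$, so that rotation and translation decouple \cite[Chapter 5]{KK91}. This normalization is implicit in \cite[Section 1.3]{GH25}. Then, with $\gamma=\gamma(\B)>0$,
\begin{equation}\label{single}
\Omega_i[v_i]=\gamma\sigma_i\,\xi_i\times H(t,X_i),\qquad |V_i[v_i]|\le Cr^2,\qquad \|v_i\|\le Cr^{3/2}.
\end{equation}
Let $(v,p)$ be the flow around $R_\zeta\B$ with zero force and torque $\zeta\times H$. We denote by $\mathcal S(\zeta,H)$ the trace-free part of $\int_{\partial(R_\zeta\B)}(2Dv-p\Id)n\otimes x$, with $n$ pointing into the fluid. It is smooth in $\zeta$ and linear in $H$. Up to sign conventions it is the tensor $(\Id+\mathcal R)(\zeta\wedge H)$ of \cite{GH25}, and for balls it equals $\zeta\wedge H=\frac12(\zeta\otimes H-H\otimes\zeta)$.

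\subsection{Statement of the main result}

\paragraph{Assumptions on the initial positions}
We always assume
\begin{equation}\tag{H1}\label{H1}
X_i^0\in K\quad\text{for all $i$, with a fixed compact set }K\subset\R^3 .
\end{equation}
The other two hypotheses of \cite{GH25} appear only where stated:
\begin{align}
\min_{i\ne j}|X_i^0-X_j^0|&>4r,\tag{H2}\label{H2}\\
\min_{i\ne j}|X_i^0-X_j^0|&\ge c_0N^{-1/3}.\tag{H3}\label{H3}
\end{align}

\paragraph{Effective equations}
Let $f_N=\avg\delta_{(X_i,\xi_i)}$ and $h_N=\avg\delta_{(X_i,\xi_i,\sigma_i)}$, and set
\[
m(t,x,\zeta)=\tanh(bH(t,x)\cdot\zeta),\qquad G(t,x,\zeta)=\gamma P_{\zeta^\perp}H(t,x).
\]
Given a probability measure $f^0$ on $K\times\S^2$, the effective system is
\begin{equation}\label{limit}
\begin{gathered}
\partial_tf+\dv_\zeta(mGf)=0,\quad f(0)=f^0,\qquad h=f\otimes\Big(\frac{1+m}2\delta_{1}+\frac{1-m}2\delta_{-1}\Big),\\
-\Delta u+\nabla p=\phi\int_{\S^2}m\,(\nabla H)^T\zeta\,f\dd\zeta+\phi\dv\int_{\S^2}m\,\mathcal S(\zeta,H)f\dd\zeta,\qquad\dv u=0 .
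\end{gathered}
\end{equation}
The last line is solved by convolution with the Oseen tensor $\Phi$. Wasserstein distances refer to the Euclidean metric on $\R^3\times\S^2\times\{\pm1\}\subset\R^7$. We let $\mathcal E_t$ be the event that no particle is crowded at time $t$, and we put
\[
\delta=\Lambda(X^0)+\kappa r^2 .
\]

\begin{thm}\label{main}
Assume \eqref{H1}, and consider any admissible evolution with $\kappa\in\{0,1\}$. Let $t\in[0,T]$, $q\in\{1,2\}$, $p\in(1,3/2)$, $\alpha=3/p-2$ and $x\in\R^3$.
\begin{enumerate}[(i)]
\item Almost surely $\Lambda(X(t))\le C\Lambda(X^0)$. Moreover,
\begin{align}
\E\sup_{s\le T}W_q^q(f_N(s),f(s))&\le C\big(\eps^{q/2}+\delta+W_q^q(f_N^0,f^0)\big),\label{est.f}\\
\E W_q^q(h_N(t),h(t))&\le C\big(N^{-q/5}+\eps^{q/2}+\delta+W_1(f_N^0,f^0)+e^{-2t/\eps}\big).\label{est.h}
\end{align}
On the event $\mathcal E_t$,
\begin{equation}\label{est.u1}
\phi^{-1}\|u_N(t)-u(t)\|_{L^p(B_1(x))}\le C\big(\Lambda(X^0)+r^\alpha+W_1^\alpha(h_N(t),h(t))\big).
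\end{equation}
\item If \eqref{H3} holds, then $\Lambda(X^0)\le C\phi$ and
\begin{equation}\label{est.u2}
\phi^{-1}\E\big[\mathbf 1_{\mathcal E_t}\|u_N(t)-u(t)\|_{L^p(B_1(x))}\big]\le C\big(N^{-1/3}+\eps+\phi+W_2(f_N^0,f^0)+e^{-2t/\eps}\big).
\end{equation}
\item Assume \eqref{H3}, and either $\kappa=0$ and \eqref{H2}, or $\phi\log N\le c$. Then no particle is ever crowded, and \eqref{est.f} holds with $\delta^q$ in place of $\delta$.
\end{enumerate}
The constants $C,c>0$ depend only on $T,\B,K,b,\|H\|_{W^{2,\infty}}$, on $p$ in \eqref{est.u1} and \eqref{est.u2}, and on $c_0$ in (ii) and (iii).
\end{thm}

\begin{thm}\label{opt}
Let $\B$ be the unit ball.
\begin{enumerate}[(i)]
\item Let $\kappa=0$ and $q\in\{1,2\}$, and pick any of the five terms on the right of \eqref{est.h}. There is a sequence of data satisfying \eqref{H1}--\eqref{H3}, and of times, along which this term tends to zero, dominates the other four, and is at most a constant times the left-hand side.
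\item Estimate \eqref{est.u1} fails outside $\mathcal E_t$. There is a sequence of configurations of disjoint balls satisfying \eqref{H1}, with $u_N$ given by \eqref{stokes}, along which at $t=0$ the right-hand side of \eqref{est.u1} tends to zero and, for some $x$, the left-hand side does not.
\end{enumerate}
\end{thm}

\subsection{Discussion of the main result}

The condition $\Lambda(X^0)\to0$ says that $\phi\to0$ and that, for each fixed $R$, a vanishing fraction of the particles has a neighbor within distance $Rr$. Random positions are covered by conditioning. If $\P(|X_i^0-X_j^0|\le s)\le Cs^3$ for $i\ne j$, then $\P(d_i\le s)\le\min\{1,CNs^3\}$ for $s<1$, and hence $\E\Lambda(X^0)\le C\phi(1+|\log\phi|)$. The term $r^2$ in $\delta$ is the drift speed of an isolated particle. For $\kappa=1$ and fixed small $\phi$, the particles can travel many interparticle distances, and \eqref{est.f} and \eqref{est.h} remain uniform in $N$.

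In the setting of \cite{GH25}, part (iii) recovers the rate $\eps+\phi^2$ for $W_2^2(f_N,f)$, now with the supremum in time inside the expectation. The velocity estimate there is \eqref{est.u1} with $\phi^{1/2}$ and $W_2$ in place of $\Lambda$ and $W_1$. In \eqref{est.u2} the loss through the exponent $\alpha$ has disappeared.

\paragraph{Limitations}
We do not claim that the velocity rates are optimal. For moving particles with \eqref{H3} and $\phi\log N$ large, we do not know whether $\mathbf 1_{\mathcal E_t}$ can be removed from \eqref{est.u2}, or whether $\delta^2$ can replace $\delta$ in \eqref{est.f} for $q=2$. As in \cite{GH25}, Brownian motion and the internal magnetic field are neglected.

\subsection{Elements of the proof and outline}

In Section \ref{sec:fluid} we compare $u_N$ with a sum of single particle flows, each cut off before it reaches another particle. An energy estimate and a duality argument then bound the errors of the individual velocities in a weighted $\ell^2$ norm. In Section \ref{sec:dyn} this is shown to be enough to propagate $\Lambda$. We then couple the particles to independent copies in the spirit of \cite{Szn91}, with an error that is uniform in $\eps$. The spins are averaged by the classical perturbed test function method \cite{Kus84}. Sections \ref{sec:proof} and \ref{sec:opt} contain the proofs of Theorems \ref{main} and \ref{opt}.

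\subsection{Notation}
We write $A\lesssim B$ or $A=O(B)$ for bounds with constants as in Theorem \ref{main}. By \eqref{H1} and disjointness, $\phi\lesssim1$, so that $\Lambda\lesssim1$ and $\delta\lesssim1$. The Hardy--Littlewood maximal operator is denoted by $\mathcal M$. Smooth functions of $\zeta\in\S^2$ are extended smoothly to the unit ball.

\section{Approximations of the fluid velocity}\label{sec:fluid}

In this section the time and the configuration are fixed, $\Lambda=\Lambda(X)$, and $u_N$ satisfies \eqref{adm}.

Let $U$ be an annulus with outer radius $s$ and a fixed ratio of radii, and let $z$ be divergence-free in the outer ball. Multiplying by a cut-off function and correcting with the Bogovski\u{\i} operator of $U$ gives a field $\hat z\in\V$, depending linearly on $z$. It equals $z$ in the inner ball, vanishes outside the outer ball, and satisfies
\[
\|\nabla\hat z\|_{L^2(U)}\lesssim\|\nabla z\|_{L^2(U)}+s^{-1}\|z\|_{L^2(U)} .
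\]
We call $\hat z$ the \emph{truncation of $z$ across $U$}.

Let $P_i$ be the orthogonal projection of $\V$ onto $\V_i$, and $Q_i=\Id-P_i$. By scaling, $r|\Omega_i[z]|+|V_i[z]|\lesssim r^{-1/2}\|z\|$ for $z\in\V_i$. Subtracting from $\varphi\in\V$ the truncation of $\varphi-\varphi(X_i)$ across $B_{2r}(X_i)\setminus B_r(X_i)$ leaves a field that is constant on $\B_i$. Hence
\begin{equation}\label{proj}
r^{-3/2}\|Q_i\varphi\|+r^{-1}|V_i[P_i\varphi]-\varphi(X_i)|\lesssim\|\nabla\varphi\|_{L^\infty(B_{2r}(X_i))}.
\end{equation}

We call $z\in\V$ a \emph{source at $i$} with force $F'$ and torque $T'$ if
\[
(z,\varphi)=F'\cdot V_i[\varphi]+T'\cdot\Omega_i[\varphi]\quad\text{for all }\varphi\in\V_i .
\]
Examples are $v_i$ and, with $F'=T'=0$, every $Q_i\varphi$. For $s=|x-X_i|\ge4r/3$ and $k=0,1$, a source satisfies
\begin{equation}\label{decay}
|\nabla^kz(x)|\lesssim|F'|s^{-1-k}+r^{3/2}\|z\|s^{-2-k}.
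\end{equation}
Indeed, let $\varphi=\Phi*\psi$ with $\psi$ smooth and supported near $x$. Then $\int\psi\cdot z=F'\cdot\varphi(X_i)+(z,\varphi_1)$, where $\varphi_1$ is the truncation of $\varphi-\varphi(X_i)$ across $B_{7r/6}(X_i)\setminus B_r(X_i)$. Now let $\psi$ tend to a Dirac mass at $x$ or to one of its derivatives.

For uncrowded $i$ let $U_i=B_{d_i/2}(X_i)\setminus B_{d_i/3}(X_i)$, and for crowded $i$ let $U_i=\B_i$. The balls $B_{d_i/2}(X_i)$ of the uncrowded particles are disjoint and meet no other particle. So the $U_i$ have disjoint interiors, and $|U_i|\sim d_i^3$. We write $\langle\varphi\rangle_i=\fint_{U_i}\varphi$.

\begin{lem}\label{trunc}
Let $i$ be uncrowded, $z$ a source at $i$, and $\hat z$ its truncation across $U_i$. Set $[z]=(d_i|F'|+r^{3/2}\|z\|)d_i^{-3/2}$. Then $\|\nabla z\|_{L^2(U_i)}+\|\nabla\hat z\|_{L^2(U_i)}\lesssim[z]$, and for all $\varphi\in\V_i$,
\[
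\big|(\hat z,\varphi)-F'\cdot(V_i[\varphi]-\langle\varphi\rangle_i)-T'\cdot\Omega_i[\varphi]\big|\lesssim[z]\,\|\nabla\varphi\|_{L^2(U_i)}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{decay}. Let $\varphi_1\in\V_i$ be the truncation of $\varphi-\langle\varphi\rangle_i$ across $U_i$. The expression to be estimated is $(\hat z,\varphi)-(z,\varphi_1)$. The two integrands agree outside $U_i$, and $\|\nabla\varphi_1\|_{L^2(U_i)}\lesssim\|\nabla\varphi\|_{L^2(U_i)}$ by Poincar\'e's inequality.
\end{proof}

Let $w_i$ be the truncation of $v_i$ across $U_i$ if $i$ is uncrowded, and $w_i=0$ otherwise. Define
\[
w=\sum_iw_i,\qquad\tilde u=u_N-w,\qquad g_i=a_i^3+\big\langle(\mathcal M|\nabla\tilde u|)^2\big\rangle_i^{1/2}.
\]

\begin{prop}\label{static}
We have $\|\tilde u\|^2\lesssim\phi\Lambda$ and
\begin{gather}
\avg a_i^{-3}g_i^2\lesssim\Lambda,\qquad\avg g_i\lesssim\Lambda,\label{g}\\
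|\Omega_i-\gamma\sigma_i\xi_i\times H(t,X_i)|\lesssim g_i,\label{omega}\\
|V_i-V_j|\lesssim r^2+|X_i-X_j|(g_i+g_j)\quad\text{if }|X_i-X_j|\ge r,\label{relative}\\
\avg|V_i|^2\lesssim(\Lambda+r^2)^2.\label{speed}
\end{gather}
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{Energy estimate.}
For every $i$ and $\varphi\in\V_i$,
\begin{equation}\label{defect}
|\cL_i(\varphi)-(w_i,\varphi)|\lesssim r^3\langle|\varphi|\rangle_i+r^3d_i^{-3/2}\|\nabla\varphi\|_{L^2(U_i)} .
\end{equation}
For uncrowded $i$ this is Lemma \ref{trunc}, since $[v_i]\lesssim r^3d_i^{-3/2}$. For crowded $i$ it follows from $d_i\sim r$ and
\begin{equation}\label{crowded}
|\Omega_i[\varphi]|+r^{-1}|V_i[\varphi]-\langle\varphi\rangle_i|\lesssim r^{-3/2}\|\nabla\varphi\|_{L^2(\B_i)}.
\end{equation}
The function $\rho=\sum_ia_i^3\mathbf 1_{U_i}$ satisfies $\|\rho\|_{L^1}\lesssim\phi$ and $\|\rho\|_{L^2}^2\lesssim\phi\Lambda$. By interpolation and $\phi\le\Lambda$,
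\begin{equation}\label{rho}
\|\rho\|_{L^{6/5}}\lesssim(\phi\Lambda)^{1/2},\qquad\|\rho\|_{L^{3/2}}\lesssim\Lambda .
\end{equation}
Summing \eqref{defect} and using the Sobolev inequality, we get for $\varphi\in\Vr$
\[
|\cL(\varphi)-(w,\varphi)|\lesssim\int\rho|\varphi|+\Big(r^3\sum_ia_i^3\Big)^{1/2}\|\varphi\|\lesssim(\phi\Lambda)^{1/2}\|\varphi\| .
\]
The field $w$ belongs to $\Vr$ and vanishes on the crowded particles. So \eqref{adm} gives $(u_N,\tilde u)\le\cL(\tilde u)$, and
\[
\|\tilde u\|^2\le\cL(\tilde u)-(w,\tilde u)\lesssim(\phi\Lambda)^{1/2}\|\tilde u\| .
\]
By the maximal inequality, $\sum_id_i^3g_i^2\lesssim r^3\sum_ia_i^3+\|\tilde u\|^2\lesssim\phi\Lambda$. This is the first bound in \eqref{g}. The second follows by Cauchy--Schwarz.

\medskip\noindent\textbf{Step 2:} \emph{Individual velocities.}
We claim that
\begin{equation}\label{indiv}
|\Omega_i[\tilde u]|+d_i^{-1}|V_i[\tilde u]-\langle\tilde u\rangle_i|\lesssim g_i .
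\end{equation}
For crowded $i$ this is \eqref{crowded}. For uncrowded $i$, take arbitrary $F',T'$, and let $z\in\V_i$ be the single particle flow with this force and torque. Then $\|z\|\lesssim r^{-1/2}|F'|+r^{-3/2}|T'|$, so $[z]\lesssim(d_i|F'|+|T'|)d_i^{-3/2}$.

The truncation $\hat z$ across $U_i$ vanishes on all other particles and on the supports of the $w_j$, $j\ne i$. Therefore $(\hat z,\tilde u)=\cL_i(\hat z)-(w_i,\hat z)$ by \eqref{adm}. As $\hat z$ vanishes on the outer boundary of $U_i$, we have $\langle|\hat z|\rangle_i\lesssim d_i^{-1/2}[z]$. So \eqref{defect} gives $|(\hat z,\tilde u)|\lesssim r^3d_i^{-3/2}[z]$. Lemma \ref{trunc} with $\varphi=\tilde u$ now yields
\begin{align*}
\big|F'\cdot(V_i[\tilde u]-\langle\tilde u\rangle_i)+T'\cdot\Omega_i[\tilde u]\big|&\lesssim[z]\big(r^3d_i^{-3/2}+\|\nabla\tilde u\|_{L^2(U_i)}\big)\\
&\lesssim(d_i|F'|+|T'|)\,g_i ,
\end{align*}
which proves \eqref{indiv}.

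\medskip\noindent\textbf{Step 3:} \emph{Conclusion.}
On $\B_i$ we have $w=v_i$ if $i$ is uncrowded, and otherwise $w=0$ and $g_i\gtrsim1$. Thus \eqref{single} and \eqref{indiv} give \eqref{omega} and
\begin{equation}\label{Vi}
|V_i-\langle\tilde u\rangle_i|\lesssim r^2+d_ig_i .
\end{equation}
If $|X_i-X_j|\ge r$, then $d_i,d_j\le|X_i-X_j|$. We average the standard inequality
\[
|\tilde u(x)-\tilde u(y)|\lesssim|x-y|\big(\mathcal M|\nabla\tilde u|(x)+\mathcal M|\nabla\tilde u|(y)\big)\qquad\text{for a.e. }x,y
\]
over $U_i\times U_j$ and obtain \eqref{relative} from \eqref{Vi}. Finally, by \eqref{rho} and \eqref{g},
\[
\avg|\langle\tilde u\rangle_i|^2\lesssim\phi^{-1}\|\rho\|_{L^{3/2}}\|\tilde u\|_{L^6}^2\lesssim\Lambda^2,\qquad
\avg d_i^2g_i^2\le r^2\avg a_i^{-3}g_i^2\lesssim r^2\Lambda .
\]
Together with \eqref{Vi}, this is \eqref{speed}.
\end{proof}

For $\varphi\in\V\cap C^1$ we set
\begin{equation}\label{Psi}
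\Psi(y,\zeta)=(\nabla H(t,y))^T\zeta\cdot\varphi(y)-\mathcal S(\zeta,H(t,y)):\nabla\varphi(y).
\end{equation}

\begin{prop}\label{weak}
If no particle is crowded and $\|\nabla\varphi\|_\infty\lesssim1$, then
\[
\Big|\phi^{-1}(u_N,\varphi)-\avg\sigma_i\Psi(X_i,\xi_i)\Big|\lesssim\Lambda+r+\avg\osc_{B_{2r}(X_i)}\nabla\varphi .
\]
\end{prop}

\begin{proof}
Let $z_i=Q_i\varphi$, with truncation $\hat z_i$ across $U_i$. By \eqref{proj}, $[z_i]\lesssim r^3d_i^{-3/2}$. Since $\varphi-\sum_i\hat z_i\in\Vr$ and $\cL_i(\varphi-\hat z_i)=(v_i,\varphi-\hat z_i)$, equation \eqref{stokes} gives
\[
(u_N,\varphi)=\sum_i(v_i,\varphi)+\sum_i(u_N-v_i,\hat z_i).
\]
On $U_i$ we have $u_N-v_i=\tilde u+w_i-v_i$. So Lemma \ref{trunc} gives $|(u_N-v_i,\hat z_i)|\lesssim r^3g_i$, and the second sum is $O(\phi\Lambda)$.

Let $\varphi_1$ be the truncation across $B_{2r}(X_i)\setminus B_r(X_i)$ of $\varphi$ minus its affine Taylor polynomial at $X_i$. Then $|(v_i,\varphi_1)|\lesssim r^3\osc_{B_{2r}(X_i)}\nabla\varphi$. The field $\varphi-\varphi_1$ is affine on $\B_i$, so integration by parts and the definition of $\mathcal S$ give
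\[
(v_i,\varphi-\varphi_1)=r^3|\B|\sigma_i\Psi(X_i,\xi_i)+O(r^4).
\]
The error term is the first moment of the stress generated by the force $F_i$.
\end{proof}

Under a stronger smallness condition the estimates become uniform in $i$. The following is a version of the method of reflections, cf.\ \cite{Hof18,GVH24}. Put
\[
d_{ij}=|X_i-X_j|,\qquad\beta=\beta(X)=\phi+\max_i\sum_{j\ne i}\frac{r^3}{d_{ij}^3}.
\]

\begin{lem}\label{unif}
If $\beta$ is sufficiently small, then $|V_i-V_j|\lesssim(\beta+r)d_{ij}$ for all $i\ne j$. If in addition $\B$ is the unit ball and $H$ is constant, then
\begin{equation}\label{expansion}
\Omega_i=\Omega_i[v_i]+\sum_{j\ne i}J(X_i-X_j)\Omega_j[v_j]+O(\beta^2),\qquad J(x)=\frac{r^3}{2|x|^3}\Big(3\frac{x\otimes x}{|x|^2}-\Id\Big).
\end{equation}
\end{lem}

\begin{proof}
No particle is crowded, so \eqref{stokes} holds. Define $u_j\in\V$ by $(u_j,\varphi)=(u_N,\varphi^j)$, where $\varphi^j$ is the truncation of $\varphi$ across $B_{2r}(X_j)\setminus B_r(X_j)$. By \eqref{stokes}, $u_N=\sum_ju_j$, and $u_j$ is a source at $j$ with force $F_j$ and torque $T_j$. Hence $P_ju_j=v_j$. With $u^{(j)}=u_N-u_j$, the condition $u_N\in\V_j$ becomes
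\[
u_j=v_j-Q_ju^{(j)},\qquad u_N=v_j+P_ju^{(j)} .
\]
Let $A=\max_j\|\nabla u^{(j)}\|_{L^\infty(B_{2r}(X_j))}$, which is finite. By \eqref{proj} and \eqref{decay}, for $s=|x-X_j|\ge2r$ and $k=0,1$,
\begin{equation}\label{uj}
|\nabla^ku_j(x)|\lesssim s^{1-k}\Big(r^3+(1+A)\frac{r^3}{s^3}\Big),\qquad|\nabla(u_j-v_j)(x)|\lesssim A\frac{r^3}{s^3}.
\end{equation}
Summation gives $A\lesssim(1+A)\beta$, and so $A\lesssim\beta$. By \eqref{proj},
\[
V_i=\sum_{l\ne i}u_l(X_i)+O(r^2+r\beta).
\]
For $l\ne i,j$ we have
\[
|u_l(X_i)-u_l(X_j)|\lesssim d_{ij}\,r^3\big(1+d_{il}^{-3}+d_{jl}^{-3}\big).
\]
This follows from \eqref{uj} with $k=1$ if $\min\{d_{il},d_{jl}\}\ge2d_{ij}$, and with $k=0$ otherwise. Also $|u_i(X_j)|+|u_j(X_i)|\lesssim\beta d_{ij}$. This proves the first assertion.

For balls, Fax\'en's law \cite{KK91} reads $\Omega_i[P_iu^{(i)}]=\frac12\curl u^{(i)}(X_i)$. Moreover $v_j(x)=r^3\,\Omega_j[v_j]\times(x-X_j)/|x-X_j|^3$ outside $\B_j$. So \eqref{expansion} follows from the second bound in \eqref{uj}.
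\end{proof}

\section{Effective particle dynamics}\label{sec:dyn}

We first show that most particles stay apart.

\begin{prop}\label{propagation}
Almost surely $\Lambda(X(t))\lesssim\Lambda(X^0)$ on $[0,T]$. If $\beta(X^0)$ is sufficiently small, then all distances $d_{ij}(t)$ stay within a factor $2$ of their initial values.
\end{prop}

\begin{proof}
Only $\kappa=1$ needs proof. The functions $d_i$ are Lipschitz in time. For almost every $t$, either $\dot d_i=0$, or $d_i=d_{ij}\in(r,1)$ and $|\dot d_i|\le|V_i-V_j|$ for a nearest neighbor $j=j(i)$ of $i$. In the second case, \eqref{relative} and $a_i\le1$ give
\[
\Big|\frac{\mathrm d}{\mathrm dt}a_i^3\Big|\lesssim a_i^3\Big(\frac{r^2}{d_i}+g_i+g_{j(i)}\Big)\le a_i^3+g_i+g_{j(i)} .
\]
If $j(i)=j(l)=j$ with $i\ne l$, then $d_{il}\ge\max\{d_{ij},d_{lj}\}$. So $X_i$ and $X_l$ are seen from $X_j$ under an angle of at least $\pi/3$. Consequently each $j$ occurs at most $12$ times, and by \eqref{g},
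\[
\Big|\frac{\mathrm d}{\mathrm dt}\Lambda(X(t))\Big|\lesssim\Lambda(X(t))+\avg g_i\lesssim\Lambda(X(t)).
\]
Gronwall's inequality gives the first claim.

As long as the distances stay within a factor $2$, we have $\beta(X(t))\le8\beta(X^0)$. Since $r^3\lesssim\beta$, Lemma \ref{unif} yields $|\frac{\mathrm d}{\mathrm dt}\log d_{ij}|\lesssim\beta(X^0)^{1/3}$. A continuity argument finishes the proof.
\end{proof}

Propositions \ref{static} and \ref{propagation} show that, almost surely and at all times,
\begin{equation}\label{summary}
\dot\xi_i=\sigma_iG(t,X_i,\xi_i)+O(g_i),\qquad\avg(g_i+g_i^2)\lesssim\delta,\qquad\avg|\dot X_i|^2\lesssim\delta^2 .
\end{equation}
Consider now the situation of Theorem \ref{main}(iii). By \eqref{H3}, $\beta(X^0)\lesssim\phi\log N$. In both cases of (iii), no particle is therefore ever crowded, and $\max_ia_i^3\lesssim\phi$ at all times. Then \eqref{g} improves \eqref{summary} to
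\begin{equation}\label{better}
\avg g_i^2\lesssim\delta^2 .
\end{equation}

Next we average the spins. Put $\omega=\lambda^++\lambda^-\ge2$.

\begin{lem}\label{average}
Let $(x_s,\zeta_s,\varsigma_s)$ be adapted, with $(x,\zeta)$ Lipschitz in time and $\varsigma$ flipping at rate $\eps^{-1}\lambda^\varsigma(s,x_s,\zeta_s)$. Write $m_s,G_s,\omega_s$ for the values along the path, and $\nu_s=1+|\dot x_s|+|\dot\zeta_s|$. Then
\begin{equation}\label{corrector}
\int_0^t(\varsigma_s-m_s)G_s\dd s=M_t+O\Big(\eps+\eps\int_0^t\nu_s\dd s\Big),\qquad\E\sup_{s\le t}|M_s|^2\lesssim\eps t,
\end{equation}
where the martingale $M$ is the compensated sum of the jumps $\eps G_s\omega_s^{-1}(\varsigma_s-\varsigma_{s-})$. Moreover, for $\Theta\in C^1$,
\begin{equation}\label{weakspin}
\big|\E[(\varsigma_t-m_t)\Theta(\zeta_t)]\big|\lesssim\|\Theta\|_{C^1}\Big(e^{-2t/\eps}+\int_0^te^{-(t-s)/\eps}\,\E\nu_s\dd s\Big).
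\end{equation}
\end{lem}

\begin{proof}
The compensator of $\mathrm d\varsigma$ is $-2\eps^{-1}\varsigma\lambda^\varsigma\dd s=-\eps^{-1}\omega(\varsigma-m)\dd s$. The product rule for $\eps\varsigma_sG_s/\omega_s$ gives the identity in \eqref{corrector}. The jumps of $M$ have size $O(\eps)$ and rate $O(1/\eps)$, so Doob's inequality gives the bound on $M$.

For \eqref{weakspin}, consider $Y_s=(\varsigma_s-m_s)\Theta(\zeta_s)\exp(-(t-s)\omega_s/\eps)$. The flips contribute $-\omega_sY_s/\eps$ to the drift of $Y$. This cancels with the derivative of the factor $t-s$ in the exponent. The remaining drift is bounded by
\[
C\|\Theta\|_{C^1}\,\nu_s\Big(1+\frac{t-s}\eps\Big)e^{-2(t-s)/\eps}\le C\|\Theta\|_{C^1}\,\nu_s\,e^{-(t-s)/\eps}.
\]
Since $|Y_0|\le2\|\Theta\|_\infty e^{-2t/\eps}$, the claim follows.
\end{proof}

We use two comparison dynamics, both starting from the same data as the particles. The deterministic one is
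\[
\dot\xi_i^*=(mG)(t,X_i^0,\xi_i^*),\qquad m_i^*=m(t,X_i^0,\xi_i^*).
\]
The random one is the isolated particle $(\bar\xi_i,\bar\sigma_i)$, with $\dot{\bar\xi}_i=\bar\sigma_iG(t,X_i^0,\bar\xi_i)$. Its spin is driven by the same measures $\mathcal N_i^\pm$ as $\sigma_i$, with thresholds $\lambda^\mp(t,X_i^0,\bar\xi_i)$. The isolated particles are independent.

\begin{prop}\label{dynamics}
For $t\le T$, $q\in\{1,2\}$ and $\Theta\in C^2$,
\begin{gather}
\avg\E\sup_{s\le T}|\xi_i(s)-\xi_i^*(s)|^q\lesssim\eps^{q/2}+\delta,\label{strong}\\
\avg\E\big[|\xi_i(t)-\bar\xi_i(t)|+|\sigma_i(t)-\bar\sigma_i(t)|\big]\lesssim\delta,\label{coupling}\\
\E|\bar\xi_i(t)-\xi_i^*(t)|^2\lesssim\eps t+\eps^2,\label{isostrong}\\
\big|\E[\bar\sigma_i(t)\Theta(\bar\xi_i(t))]-m_i^*(t)\Theta(\xi_i^*(t))\big|\lesssim\|\Theta\|_{C^2}(\eps+e^{-2t/\eps}).\label{isoweak}
\end{gather}
In the situation of Theorem \ref{main}(iii), \eqref{strong} holds with $\delta^q$ in place of $\delta$.
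\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{Proof of \eqref{strong} and \eqref{isostrong}.}
Apply \eqref{corrector} to particle $i$. As $mG$ is Lipschitz, \eqref{summary} and Gronwall's inequality give
\[
\sup_{s\le t}|\xi_i-\xi_i^*|\lesssim\eps+\sup_{s\le t}|M_{i,s}|+\int_0^t(g_i+|\dot X_i|)\dd s .
\]
Take the $q$-th power, average, and use \eqref{summary} or \eqref{better}. For the isolated particle the same bound holds without the integral, which gives \eqref{isostrong}.

\medskip\noindent\textbf{Step 2:} \emph{Proof of \eqref{coupling}.}
Let
\[
\pi(t)=\avg\P(\sigma_i\ne\bar\sigma_i),\qquad D(t)=\avg\E\big[|X_i-X_i^0|+|\xi_i-\bar\xi_i|\big].
\]
Unequal spins become equal at every atom of $\mathcal N_i^\pm$ with $z\le\inf\lambda^\mp$. Equal spins can become unequal only at an atom whose mark $z$ lies between the two thresholds. Therefore
\[
\dot\pi\le-\frac c\eps\pi+\frac C\eps D,\qquad\pi(0)=0,
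\]
and so $\pi(t)\lesssim\sup_{s\le t}D(s)$, uniformly in $\eps$. On the other hand, \eqref{summary} gives $D(t)\lesssim\int_0^t(D+\pi+\delta)\dd s$. We conclude by Gronwall's inequality.

\medskip\noindent\textbf{Step 3:} \emph{Proof of \eqref{isoweak}.}
For every $\Theta_1\in C^2$, Taylor's formula and \eqref{isostrong} give
\begin{equation}\label{taylor}
|\E\Theta_1(\bar\xi_i)-\Theta_1(\xi_i^*)|\lesssim\|\Theta_1\|_{C^2}\big(|\E\bar\xi_i-\xi_i^*|+\eps\big).
\end{equation}
Taking the expectation in \eqref{corrector} removes the martingale. With \eqref{taylor} for $\Theta_1=(mG)(s,X_i^0,\cdot)$ we find
\[
|\E\bar\xi_i(t)-\xi_i^*(t)|\lesssim\eps+\int_0^t|\E\bar\xi_i-\xi_i^*|\dd s ,
\]
so the left-hand side is $O(\eps)$. Now combine \eqref{weakspin} with \eqref{taylor} for $\Theta_1=m(t,X_i^0,\cdot)\Theta$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
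The bound on $\Lambda(X(t))$ is Proposition \ref{propagation}, and \eqref{H3} clearly implies $\Lambda(X^0)\lesssim\phi$. Let $f_N^*$ and $h_N^*$ be the solution of the first line of \eqref{limit} with initial datum $f_N^0$, so that $f_N^*=\avg\delta_{(X_i^0,\xi_i^*)}$.

\medskip\noindent\textbf{Step 1:} \emph{Proof of \eqref{est.f} and of (iii).}
The measures $f_N^*$ and $f$ are transported by the same Lipschitz flow. Hence
\begin{equation}\label{stab}
W_q(f_N^*,f)\lesssim W_q(f_N^0,f^0).
\end{equation}
The distance between $f_N$ and $f_N^*$ is bounded by \eqref{strong} and the last estimate in \eqref{summary}. This proves \eqref{est.f}. Part (iii) follows in the same way from the discussion around \eqref{better}.

\medskip\noindent\textbf{Step 2:} \emph{Proof of \eqref{est.h}.}
Let $\bar h_N=\avg\delta_{(X_i^0,\bar\xi_i,\bar\sigma_i)}$. We pass from $h_N$ to $h$ through $\bar h_N$, $\E\bar h_N$ and $h_N^*$. Orientations and spins are bounded, so \eqref{coupling} and \eqref{summary} give
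\[
\E W_q^q(h_N,\bar h_N)\lesssim\delta .
\]

The set $Y=K\times\S^2\times\{\pm1\}$ is compact. Let $\mathcal Q_k$ be the family of dyadic cubes in $\R^7$ of side $2^{-k}$ that meet $Y$, so that $|\mathcal Q_k|\lesssim2^{5k}$. For probability measures $\mu,\mu'$ on $Y$ and any $n\ge1$, the multiscale transport bound \cite[Proposition 1]{WB19}, see also \cite{FG15}, states that
\[
W_q^q(\mu,\mu')\lesssim2^{-qn}+\sum_{k=0}^n2^{-qk}\sum_{Q\in\mathcal Q_k}|\mu(Q)-\mu'(Q)| .
\]
By independence, the variance of $\bar h_N(Q)$ is at most $\E\bar h_N(Q)/N$. For $\mu=\bar h_N$ and $\mu'=\E\bar h_N$, the inner sum thus has expectation $O(2^{5k/2}N^{-1/2})$. Since $q<5/2$, the choice $2^n\sim N^{1/5}$ gives
\[
\E W_q^q(\bar h_N,\E\bar h_N)\lesssim N^{-q/5}.
\]

Next, for each $i$ we couple $\bar\sigma_i$ optimally with a spin of mean $m_i^*$. By \eqref{isostrong} and \eqref{isoweak},
\[
W_q^q(\E\bar h_N,h_N^*)\lesssim\avg\big(\E|\bar\xi_i-\xi_i^*|^q+|\E\bar\sigma_i-m_i^*|\big)\lesssim\eps^{q/2}+e^{-2t/\eps}.
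\]
Finally, $Y$ is bounded and $m$ is Lipschitz, so
\[
W_q^q(h_N^*,h)\lesssim W_1(h_N^*,h)\lesssim W_1(f_N^*,f)\lesssim W_1(f_N^0,f^0).
\]
The four estimates add up to \eqref{est.h}.

\medskip\noindent\textbf{Step 3:} \emph{Proof of \eqref{est.u1}.}
Let $\psi$ be supported in $B_1(x)$ with $\|\psi\|_{L^{p'}}\le1$, and let $\varphi=\Phi*\psi$. As $p'>3$ and $\alpha=1-3/p'$, Stokes regularity gives
\[
\|\varphi\|_{C^{1,\alpha}}+\|\nabla^2\varphi\|_{L^{p'}}\lesssim1 .
\]
With $\Psi$ from \eqref{Psi},
\[
\int\psi\cdot u_N=(u_N,\varphi),\qquad\int\psi\cdot u=\phi\int\varsigma\Psi\dd h=\phi\int m\Psi\dd f .
\]
The function $\varsigma\Psi$ is bounded in $C^\alpha$, so $|\int\varsigma\Psi\dd(h_N-h)|\lesssim W_1^\alpha(h_N,h)$. Proposition \ref{weak} and the supremum over $\psi$ give \eqref{est.u1}.

\medskip\noindent\textbf{Step 4:} \emph{Proof of \eqref{est.u2}.}
We keep this notation. Let $\ell=c_0N^{-1/3}/2$, so that the balls $B_\ell(X_i^0)$ are disjoint. Note that $r\lesssim\ell$ and $\delta\lesssim\phi+\ell$. Fix $s\in(3,p')$ and set
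\[
\mu_i=1+\fint_{B_\ell(X_i^0)}\big(\mathcal M|\nabla^2\varphi|^s\big)^{1/s}.
\]
The maximal inequality in $L^{p'/s}$ gives $\avg\mu_i^{p'}\lesssim1$, and hence $\avg\mu_i^2\lesssim1$. Morrey's inequality gives
\[
|\nabla\varphi(y)-\nabla\varphi(z)|\lesssim|y-z|\big(\mathcal M|\nabla^2\varphi|^s(z)\big)^{1/s}.
\]
We apply this to the pairs $(y,z)$ and $(X_i^0,z)$ and average over $z\in B_\ell(X_i^0)$. For all $y\in\R^3$ we obtain
\begin{equation}\label{onesided}
|\nabla\varphi(y)-\nabla\varphi(X_i^0)|\lesssim\mu_i\big(\ell+|y-X_i^0|\big).
\end{equation}
Thus $\Psi(y,\zeta)-\Psi(X_i^0,\zeta')$ is bounded by the right-hand side of \eqref{onesided} plus $C|\zeta-\zeta'|$, and the same holds for $m\Psi$. All the following bounds are uniform in $\psi$.

By Proposition \ref{weak}, \eqref{onesided}, \eqref{summary} and Cauchy--Schwarz, on $\mathcal E_t$,
\[
\Big|\phi^{-1}\int\psi\cdot u_N-\avg\bar\sigma_i\Psi(X_i^0,\bar\xi_i)\Big|\lesssim\phi+\ell+\avg\big(|\xi_i-\bar\xi_i|+|\sigma_i-\bar\sigma_i|\big).
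\]
By \eqref{coupling}, the right-hand side has expectation $O(\phi+\ell)$. Next, \eqref{isoweak} gives
\[
\Big|\avg\E[\bar\sigma_i\Psi(X_i^0,\bar\xi_i)]-\int m\Psi\dd f_N^*\Big|\lesssim\eps+e^{-2t/\eps}.
\]
Integrating \eqref{onesided} against an optimal plan for $(f_N^*,f)$ and using \eqref{stab}, we get
\[
\Big|\int m\Psi\dd(f_N^*-f)\Big|\lesssim\ell+W_2(f_N^0,f^0).
\]

It remains to treat the fluctuation of $\avg\bar\sigma_i\Psi(X_i^0,\bar\xi_i)$ around its mean. It equals $\int\psi\cdot Z$ with $Z=\avg Z_i$. Here the $Z_i$ are independent centered random fields that do not depend on $\psi$, and $|Z_i(y)|\lesssim1+|y-X_i^0|^{-2}$. By \eqref{H3},
\[
\E|Z(y)|^2\lesssim N^{-2/3}+N^{-2}\sum_i\mathbf 1_{B_\ell(X_i^0)}(y)\,|y-X_i^0|^{-4}.
\]
Since $p<3/2$, it follows that
\[
\E\|Z\|_{L^p(B_1(x))}^p\lesssim N^{-p/3}+N^{1-p}\ell^{3-2p}\lesssim N^{-p/3}.
\]
Taking first the supremum over $\psi$ and then the expectation proves \eqref{est.u2}.
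\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{opt}(i)]
We repeatedly use
\begin{equation}\label{meanspin}
W_q^q(h_N,h)\ge\Big|\int\varsigma\dd(h_N-h)\Big|,
\end{equation}
which holds because $|\varsigma-\varsigma'|\in\{0,2\}$. Unless stated otherwise, $f^0=f_N^0$, the centers form a cubic lattice in the unit cube, and $t>0$ is fixed. In Steps 1--4, the parameters that are not under discussion are chosen so that their terms in \eqref{est.h} are negligible.

\medskip\noindent\textbf{Step 1:} \emph{The term $N^{-q/5}$.}
Let $H=0$, so that nothing moves, and let $N=n^{15}$. Split the lattice into $n^9$ cubes of side $n^{-3}$, each containing $n^6$ points. Choose $n^6$ orientations that are $cn^{-3}$-separated, and assign them to the points in the same way in every cube. Then the pairs $(X_i,\xi_i)$ are $cN^{-1/5}$-separated. At each of them, $h$ gives equal mass to both spins, while $h_N$ charges only one. Half of the mass must therefore move by at least $cN^{-1/5}$.

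\medskip\noindent\textbf{Step 2:} \emph{The term $e^{-2t/\eps}$.}
Let $H=0$ and $\sigma_i^0=1$, and let $t/\eps\to\infty$. Then $\E\sigma_i(t)=e^{-2t/\eps}$ and $m=0$. Apply \eqref{meanspin}.

\medskip\noindent\textbf{Step 3:} \emph{The term $\eps^{q/2}$.}
Let $H=e_3$ and $\xi_i^0=e_1$, so that $\xi_i^*\equiv e_1$. Put $B(y)=\gamma\tanh(by)(1-y^2)$. By \eqref{corrector}, the component $\bar y=\bar\xi_i\cdot e_3$ satisfies
\[
\bar y_t=M_t\cdot e_3+\int_0^tB(\bar y_s)\dd s+O(\eps).
\]
For $\eps\le t\le1/(2\gamma)$ we have $|\bar y|\le1/2$. So the jumps of $M\cdot e_3$ have size comparable to $\eps$ and rate comparable to $1/\eps$. Hence $\E(M_t\cdot e_3)^2\gtrsim\eps t$, and $\E(M_t\cdot e_3)^4\lesssim(\eps t)^2$ by the Burkholder--Davis--Gundy inequality. H\"older's inequality then gives $\E|M_t\cdot e_3|\gtrsim\sqrt{\eps t}$. With \eqref{isostrong},
\[
\E|\bar y_t|\ge c\sqrt{\eps t}-C\sqrt\eps\,t^{3/2}-C\eps\gtrsim\sqrt\eps
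\]
for a small fixed $t$ and $\eps\to0$. Since $h$ is supported in $\{\zeta=e_1\}$, we conclude from \eqref{coupling} that $\E W_q^q(h_N,h)\gtrsim\eps^{q/2}$ when $\delta\ll\sqrt\eps$.

\medskip\noindent\textbf{Step 4:} \emph{The term $W_1(f_N^0,f^0)$.}
Keep the data of Step 3, but in $f^0$ replace the orientation $e_1$ by $(\sqrt{1-s^2},0,s)$ with $s\to0^+$. Then $W_1(f_N^0,f^0)\sim s$. Since $B\ge0$ on $[0,1]$, the mean spin of $h$ is at least $\tanh(bs)$. By \eqref{coupling} and \eqref{isoweak}, the expected mean spin of $h_N$ is $O(\delta+\eps+e^{-2t/\eps})$. Apply \eqref{meanspin}.

\medskip\noindent\textbf{Step 5:} \emph{The term $\delta\sim\phi$.}
We use the fact that the first-order correction depends on the microstructure, as in \cite{HMS22}. Let $H=e_3$, $N=2n^3$, $\phi=N^{-1/10}$ and $\eps=1/N$. The other four terms are then $o(\phi)$, and $\beta\lesssim\phi\log N$. Place the particles in pairs at
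\[
\frac kn\pm\frac\eta{2n}e_2,\qquad k\in\{1,\dots,n\}^3,
\]
with a small fixed $\eta>0$. Let $\xi_i^0=(e_1+e_3)/\sqrt2$.

Write $J_{ij}=J(X_i-X_j)$ and $\bar J=\frac1N\sum_{i\ne j}e_2\cdot J_{ij}e_2$. The partners contribute $r^3n^3\eta^{-3}$ to $\bar J$. In all other terms we may replace $X_i-X_j$ by $(k-k')/n$, at a total cost $O(\eta r^3n^3)$. The resulting sum vanishes, because $J$ is trace-free and the lattice is invariant under permutations of the coordinates. Hence $\bar J\sim\phi$ for small $\eta$.

Let $y_i=\xi_i\cdot e_3$ and $\tau_i=\xi_i\times e_3$. The limit orientation $\xi^*$ is the same for all $i$. Its third component solves $\dot y^*=B(y^*)$, and $\xi^*\times e_3$ is parallel to $e_2$. By \eqref{expansion},
\[
\dot y_i=\gamma\sigma_i(1-y_i^2)+\gamma\sum_{j\ne i}\sigma_j\,\tau_i\cdot J_{ij}\tau_j+O(\beta^2).
\]
Proposition \ref{dynamics} gives
\[
\avg\E|\xi_i-\xi^*|^2\lesssim\phi^2,\qquad\avg|\E\sigma_i-\tanh(by^*)|\lesssim\phi+e^{-2t/\eps}.
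\]
The row and column sums of $|J_{ij}|$ are $O(\beta)$. So the interaction term, averaged over $i$, has expectation $B(y^*)\bar J+O(\beta\phi+\beta e^{-2t/\eps})$. We treat the first term by \eqref{corrector} and Taylor's formula. For $z=\avg\E y_i-y^*$ this yields, uniformly on $[0,T]$,
\[
z(t)=\int_0^t\big(B'(y^*)z+B(y^*)\bar J\big)\dd s+o(\phi),
\]
and therefore $z(t)=\bar J\,tB(y^*(t))+o(\phi)\gtrsim\phi$. Finally, \eqref{weakspin} and Taylor's formula give
\[
\E\int\varsigma\dd(h_N-h)=\frac{b\,z(t)}{\cosh^2(by^*(t))}+o(\phi)\gtrsim\phi .
\]
We conclude by \eqref{meanspin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(ii)]
The idea is that a monolayer of nearly touching balls cannot be stretched. Let $H=e_3$, and give all particles the orientation $\zeta_0=(e_1+e_3)/\sqrt2$. Let $N=\lfloor n^{5/2}\rfloor$ and $2r=1/n-s$, with a gap $0<s<1/(2n)$ to be chosen. Then $\phi\sim n^{-1/2}$.

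Divide $\Gamma=(0,1)^2\times\{0\}$ into $n^2$ equal squares and center a ball in each. Put the remaining balls on a lattice of spacing comparable to $N^{-1/3}$ that fills $B_1(3e_3)$. Let $f^0$ be the uniform distribution on that ball times $\delta_{\zeta_0}$, and choose the spins so that $W_1(h_N(0),h(0))\to0$. We have $\Lambda\lesssim\phi+n^2/N\lesssim\phi$. So the right-hand side of \eqref{est.u1} tends to zero.

The balls of the monolayer are crowded, so $w=0$ in the slab $\{|x_3|<1\}$. By Proposition \ref{static}, $u_N/\phi$ is therefore bounded in $H^1_{\mathrm{loc}}$ of the slab, uniformly in $n$ and $s$.

Let $i,j$ be adjacent in the direction $e_1$, and let $x'$ be the transversal coordinate relative to their common axis. The gap between the two balls has width at most $s+2|x'|^2/r$. Across it, $u_N\cdot e_1$ changes by $(V_j-V_i)\cdot e_1$ plus a linear function of $x'$. By Cauchy--Schwarz and symmetry,
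\[
\Big|\frac{(V_j-V_i)\cdot e_1}\phi\Big|^2\int_{|x'|<r}\frac{\mathrm dx'}{s+2|x'|^2/r}\lesssim1 .
\]
The integral diverges as $s\to0$. So we can choose $s$ such that $|(V_j-V_i)\cdot e_1|\le\phi n^{-2}$ for all such pairs.

Now $V_i$ is the mean of $u_N$ over $\B_i$. We apply the trace and Poincar\'e inequalities in the cubes of side $1/n$ around the balls. They show that $u_N\cdot e_1/\phi$ is within $O(n^{-1/2})$, in $L^2(\Gamma)$, of a function that does not depend on $x_1$. By compactness of the trace, every weak limit $\bar u$ of $u_N/\phi$ satisfies $\partial_1\bar u_1=0$ on $\Gamma$.

On the other hand, outside $B_1(3e_3)$ the field $u/\phi$ is the rotlet
\[
c_1\,e_2\times\frac{x-3e_3}{|x-3e_3|^3},\qquad c_1\ne0 .
\]
Its first component on $\Gamma$ is $-3c_1|x-3e_3|^{-3}$, which depends on $x_1$. Hence $(u_N-u)/\phi$ does not tend to zero in $L^p(B_1(x))$ when $x$ is the center of $\Gamma$.
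\end{proof}

\begin{thebibliography}{BFRZ26}
\bibitem[BFRZ26]{BFRZ26} M. Bravin, E. Feireisl, A. Roy, A. Zarnescu. On the impact of clusters of rigid balls on the motion of a viscous fluid. arXiv:2607.16470.
\bibitem[CDL08]{CDL08} G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008).
\bibitem[DG23]{DG23} M. Duerinckx, A. Gloria. On Einstein's effective viscosity formula. arXiv:2008.03837.
\bibitem[Due23]{Due23} M. Duerinckx. Semi-dilute rheology of particle suspensions: derivation of Doi-type models. arXiv:2302.01466.
\bibitem[FG15]{FG15} N. Fournier, A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem[GH25]{GH25} A. Girodroux-Lavigne, R. M. H\"ofer. Derivation of a multiscale ferrofluid model: superparamagnetic behavior due to fast spin flip. arXiv:2501.12918.
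\bibitem[GVH21]{GVH21} D. G\'erard-Varet, R. M. H\"ofer. Mild assumptions for the derivation of Einstein's effective viscosity formula. arXiv:2002.04846.
\bibitem[GVH24]{GVH24} D. G\'erard-Varet, R. M. H\"ofer. Correction to Doi type models for suspensions. arXiv:2410.07702.
\bibitem[HMS22]{HMS22} R. M. H\"ofer, A. Mecherbet, R. Schubert. Non-existence of mean-field models for particle orientations in suspensions. \emph{J. Nonlinear Sci.} 34 (2024).
\bibitem[H\"of18]{Hof18} R. M. H\"ofer. Sedimentation of inertialess particles in Stokes flows. \emph{Comm. Math. Phys.} 360 (2018).
\bibitem[HS25]{HS25} R. M. H\"ofer, R. Schubert. Propagation of chaos for first-order mean-field systems with non-attractive moderately singular interaction. arXiv:2509.14022.
\bibitem[KK91]{KK91} S. Kim, S. J. Karrila. \emph{Microhydrodynamics: Principles and Selected Applications}. Butterworth--Heinemann, 1991.
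\bibitem[Kus84]{Kus84} H. J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.
\bibitem[Mec19]{Mec19} A. Mecherbet. Sedimentation of particles in Stokes flow. arXiv:1806.07795.
\bibitem[Szn91]{Szn91} A.-S. Sznitman. Topics in propagation of chaos. Lecture Notes in Math. 1464, Springer, 1991.
\bibitem[WB19]{WB19} J. Weed, F. Bach. Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli} 25 (2019).
\end{thebibliography}

\end{document}
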